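\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eqm}{\equiv_{\mathrm m}}
\newcommand{\lem}{\le_{\mathrm m}}
\newcommand{\lfo}{\le_{\mathrm{fo}}}
\newcommand{\om}{\omega}

\title[No least finite-one degree, without priority]
{A priority-free construction of a c.e.\ many-one degree with no least
finite-one degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Richter, Stephan, and Zhang, Cintioli used a
finite-injury argument to build a nonrecursive computably enumerable set $A$
whose many-one degree has no least finite-one degree. We give a short,
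self-contained proof of this theorem that uses no priority argument. Our set
$A$ is the cylinder over a variant of Post's simple set, with at most one point
added in each column. For each $X\eqm A$ we exhibit a computable set $D$ such
that $A\cup D\eqm A$ and $X\not\lfo A\cup D$.
\end{abstract}

\maketitle

\section{Introduction}

A many-one reduction is finite-one if it takes each value only finitely often.
Every many-one degree thus splits into finite-one degrees, and among these there
is always a greatest one, represented by a cylinder. Richter, Stephan, and Zhang
\cite{RSZ} studied this decomposition and asked whether, in a nonrecursive
many-one degree, there must also be a least one.

For several classes of degrees the answer is yes. Maslova \cite{Maslova} proved
this for the degrees of simple sets; see also the account in \cite{RSZ}. It
holds for the degrees of bi-immune sets \cite[Theorem~16]{RSZ}, and hence for
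typical sets in the sense of both measure and category \cite{CintioliRigid}. It
also holds for the degrees of $D$-maximal sets \cite{CintioliDmax}. In general,
however, the answer is no: Cintioli \cite{Cintioli} found a computably
enumerable (c.e.) counterexample. Our purpose is to give a simpler proof of his
theorem.

\begin{theorem}[Main Theorem; Cintioli \cite{Cintioli}]\label{thm:main}
There is a nonrecursive c.e.\ set $A$ with the following property: whenever
$X\eqm A$, some c.e.\ set $B\eqm A$ satisfies $X\not\lfo B$. Consequently, none
of the finite-one degrees inside the many-one degree of $A$ is least.
\end{theorem}

The proof in \cite{Cintioli}, the only earlier one known to us, is a
finite-injury construction. It builds $A$ together with reductions to and from
each target $B$, and it runs a separate strategy for each pair consisting of a
candidate reduction of $A$ to $X$ and a candidate reduction of $X$ to $B$. We
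take two ideas from that proof. The first is its collision test: if a candidate
reduction of $A$ identifies two witnesses, we refute it by putting just one of
them into $A$. The second is to let a single point of $B$ stand for an infinite
family of witnesses.

The new observation is that the candidate reductions of $X$ to $B$ need no
strategies of their own. One simple set, fixed in advance and obtained by the
counting method of Post \cite{Post}, defeats all of them. The collision tests
can then run independently of one another and of the simple set. As a result
there are no priorities, restraints, or injuries, the targets and their
reductions are given by explicit formulas, and the nonrecursiveness of $A$ needs
no separate diagonalization.

Section~\ref{sec:preliminaries} sets up the notation, and
Section~\ref{sec:simple} supplies the simple set. We define $A$ and the targets
in Section~\ref{sec:construction} and prove Theorem~\ref{thm:main} in
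Section~\ref{sec:verification}.

\section{Preliminaries and Notation}\label{sec:preliminaries}

Only the basic definitions of computability theory are needed; see
\cite{Odifreddi}. All sets are subsets of $\om=\{0,1,2,\dots\}$. As usual,
$\varphi_e$ is the $e$th partial computable function, $W_e$ is the $e$th c.e.\
set, and $\downarrow$ indicates convergence.

\subsection{Reducibilities and Degrees}
A \emph{reduction} of $X$ to $Y$ is a total computable function $f$ with
$X=f^{-1}(Y)$. We write $X\lem Y$ if there is such a function, and $X\lfo Y$ if
there is one all of whose fibres are finite. Mutual reducibility in these two
senses defines the many-one and the finite-one degrees, and $X\eqm Y$ means that
$X$ and $Y$ have the same many-one degree. The many-one degree of $A$ has a
\emph{least finite-one degree} if some $X\eqm A$ satisfies $X\lfo B$ for all
$B\eqm A$.

\subsection{Columns and Intervals}
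Let $\langle\cdot,\cdot\rangle\colon\om^2\to\om$ be a computable bijection. The
\emph{column} over $x$ is
\[
C_x=\{\langle x,t\rangle:t\in\om\}.
\]
Write $W_i^{[y]}=\{z:\langle y,z\rangle\in W_i\}$. A sequence $(U_y)_{y\in\om}$
of sets is \emph{uniformly c.e.}\ if there is an index $i$ such that
$U_y=W_i^{[y]}$ for all $y$.

We partition $\om$ into the consecutive intervals
\[
I_n=[a_n,a_{n+1}),\qquad\text{where } a_0=0 \text{ and } a_{n+1}=a_n+a_n^2+1 .
\]
Thus $|I_n|=a_n^2+1$.

\section{A Variant of Post's Simple Set}\label{sec:simple}

Post's simple set \cite{Post} is well known to be strongly effectively simple:
from an index of a c.e.\ subset of its complement one can compute a bound on the
elements of that subset (see \cite[Chapter~III]{Odifreddi} for this notion). The
following lemma is Post's argument, arranged to give such a bound in terms of
the intervals $I_n$.

\begin{lemma}\label{lem:simple}
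There is a c.e.\ set $S$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_n\not\subseteq S$ for every $n$.
\item If $(U_y)_{y\in\om}$ is uniformly c.e., then there is an $N$ such that,
for all $n\ge N$ and all $y<a_n$,
\[
U_y\cap S=\emptyset\quad\Longrightarrow\quad U_y\cap I_n=\emptyset .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each triple $(n,i,y)$ with $i,y<a_n$, enumerate $W_i^{[y]}\cap I_n$ and put
the first element that appears, if any, into $S$. At most $a_n^2<|I_n|$ elements
of $I_n$ enter $S$, which gives (i). For (ii), take $i$ with $U_y=W_i^{[y]}$ for
all $y$, and take $N$ with $a_N>i$. If $n\ge N$, $y<a_n$, and $U_y$ meets $I_n$,
then the triple $(n,i,y)$ puts an element of $U_y$ into $S$.
\end{proof}

Fix such a set $S$ for the rest of the paper.

\section{The Construction}\label{sec:construction}

\subsection{The Set \texorpdfstring{$A$}{A}}
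Assign infinitely many intervals to each index $e$ by putting
\[
P_e=\bigcup_{k\in\om}I_{\langle e,k\rangle}.
\]
The sets $P_e$ form a uniformly computable partition of $\om$.

Define a partial computable function $r$ as follows. Given $x$, find the $e$
with $x\in P_e$ and compute, one after another,
\[
\varphi_e(\langle x,0\rangle),\quad \varphi_e(\langle x,1\rangle),\quad
\varphi_e(\langle x,2\rangle),\quad\dots
\]
As soon as a value $\varphi_e(\langle x,t\rangle)$ repeats an earlier one, stop
and output $r(x)=t$. If this never happens, $r(x)$ is undefined. Now let
\[
A=\{\langle x,t\rangle: x\in S\ \text{ or }\ r(x){\downarrow}=t\}.
\]
This set is c.e., and
\begin{equation}\label{eq:columns}
C_x\subseteq A\quad\text{if }x\in S,
\qquad\qquad
|C_x\cap A|\le 1\quad\text{if }x\notin S.
\end{equation}

\subsection{The Targets}
The target $B_e$ is obtained from $A$ by filling in each column over $P_e$,
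except for one point, which is left as it was:
\[
B_e=A\cup D_e,\qquad\text{where }
D_e=\{\langle x,t\rangle:x\in P_e\text{ and }t>0\}.
\]
Since $D_e$ is computable, $B_e$ is c.e.

\section{Verification}\label{sec:verification}

Call $e$ \emph{valid} if $\varphi_e$ is a reduction of $A$ to some set. For
valid $e$, we show that $\varphi_e$ is injective on every column over
$P_e\setminus S$, that $B_e\eqm A$, and that every reduction of $A$ to $B_e$
maps some column over $P_e\setminus S$ to a finite set.

\begin{lemma}\label{lem:injective}
If $e$ is valid and $x\in P_e\setminus S$, then $C_x\cap A=\emptyset$ and
$\varphi_e$ is injective on $C_x$. In particular, $A$ is nonrecursive.
\end{lemma}

\begin{proof}
Suppose $r(x){\downarrow}=t$. Then
$\varphi_e(\langle x,t\rangle)=\varphi_e(\langle x,u\rangle)$ for some $u<t$.
But $\langle x,t\rangle\in A$ and, since $x\notin S$, we have
$\langle x,u\rangle\notin A$. This contradicts the validity of $e$. So $r(x)$ is
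undefined. Hence $C_x\cap A=\emptyset$, and the total function $\varphi_e$
repeats no value on $C_x$.

By Lemma~\ref{lem:simple}(i), $P_e\setminus S$ is never empty, so every
reduction of $A$ to any set has infinite range. If $A$ were recursive, its
characteristic function would be a reduction of $A$ to $\{1\}$ with finite
range.
\end{proof}

\begin{lemma}\label{lem:equivalent}
If $e$ is valid, then $B_e\eqm A$.
\end{lemma}

\begin{proof}
The sets $A$ and $B_e$ agree outside the computable set $D_e$, and there we let
both reductions be the identity. To reduce $B_e$ to $A$, send all of $D_e$ to a
fixed element of $A$; one exists because $A$ is nonrecursive. To reduce $A$ to
$B_e$, send each $\langle x,t\rangle\in D_e$ to $\langle x,0\rangle$, which lies
outside $D_e$. This is correct because, by \eqref{eq:columns} and
Lemma~\ref{lem:injective}, each column over $P_e$ is either contained in $A$ or
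disjoint from $A$.
\end{proof}

\begin{lemma}\label{lem:collapse}
If $e$ is valid and $h$ is a reduction of $A$ to $B_e$, then $h(C_x)$ is finite
for some $x\in P_e\setminus S$.
\end{lemma}

\begin{proof}
Consider the two uniformly c.e.\ sequences given by
\[
U_z=\{y: h(C_z)\cap C_y\neq\emptyset\},
\qquad
V_y=\{z: |h(C_z)\cap C_y|\ge 2\}.
\]
Take $N$ as in Lemma~\ref{lem:simple}(ii), large enough for both. Choose
$n\ge N$ with $I_n\subseteq P_e$, and use Lemma~\ref{lem:simple}(i) to choose
$x\in I_n\setminus S$. By Lemma~\ref{lem:injective}, $C_x$ is disjoint from $A$,
so
\begin{equation}\label{eq:outside}
h(C_x)\cap B_e=\emptyset .
\end{equation}

\smallskip
\noindent\emph{Step 1: if $h(C_x)$ meets $C_y$, then $y\notin S$ and
$y<a_{n+1}$.}

The columns over $S$ are contained in $A\subseteq B_e$, so \eqref{eq:outside}
gives $U_x\cap S=\emptyset$. For every $m>n$ we have $x<a_m$, and therefore
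$U_x\cap I_m=\emptyset$ by Lemma~\ref{lem:simple}(ii).

\smallskip
\noindent\emph{Step 2: $h(C_x)$ has at most one point in each column.}

Suppose it has two points in $C_y$, that is, $x\in V_y$. Both points lie outside
$B_e$ by \eqref{eq:outside}, whereas a column over $P_e$ has at most one point
outside $B_e$. So $y\notin P_e$, and in particular $y\notin I_n$. Step~1 now
gives $y\notin S$ and $y<a_n$.

Since $y\notin P_e$ and $y\notin S$, the set $C_y\cap B_e=C_y\cap A$ has at most
one element, by \eqref{eq:columns}. If $z\in S$, then
$h(C_z)\subseteq h(A)\subseteq B_e$, and so $z\notin V_y$. Thus
$V_y\cap S=\emptyset$. As $y<a_n$, Lemma~\ref{lem:simple}(ii) yields
$V_y\cap I_n=\emptyset$, contradicting $x\in V_y\cap I_n$.

\smallskip
The two steps together show that $|h(C_x)|\le a_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $A$ is c.e., and it is nonrecursive by Lemma~\ref{lem:injective}. Given
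$X\eqm A$, let $\varphi_e$ be a reduction of $A$ to $X$. Then $e$ is valid, and
the c.e.\ set $B_e$ satisfies $B_e\eqm A$ by Lemma~\ref{lem:equivalent}.

Let $g$ be any reduction of $X$ to $B_e$. Lemma~\ref{lem:collapse}, applied to
$h=g\circ\varphi_e$, gives an $x\in P_e\setminus S$ such that
$g(\varphi_e(C_x))$ is finite. But $\varphi_e(C_x)$ is infinite by
Lemma~\ref{lem:injective}, so $g$ has an infinite fibre. Hence $X\not\lfo B_e$.
\end{proof}

\section{Conclusion}

Cintioli's theorem follows from Post's counting argument and one collision test
in each column. The resulting example lies close to one of the positive cases.
The set $S$ is simple, by Lemma~\ref{lem:simple} applied to constant sequences.
By Maslova's theorem, the many-one degree of its cylinder
$\bigcup_{x\in S}C_x$ therefore has a least finite-one degree. Adding at most one
point in each column turns this cylinder into $A$, whose many-one degree has
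none.

\end{document}
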